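# A one-barrier proof of compactness for the perturbed boundary Yamabe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the compactness theorem of Ghimenti and Micheletti for the doubly perturbed Yamabe problem on manifolds with non-umbilic boundary. We rescale once, at a boundary maximum, and bound the solution only from below, using convexity and one explicit barrier. A linear Liouville lemma then gives a contradiction. The argument also works in dimensions five and six, and under weaker hypotheses on both perturbations.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian $n$-manifold with nonempty boundary. Write $R_g$ for the scalar curvature, $\nu$ for the outer normal, $h_g$ for the mean curvature and $\pi$ for the trace-free second fundamental form. Put $c_n=\frac{n-2}{4(n-1)}$ and $f(u)=(n-2)u^{n/(n-2)}$. For smooth $a,b$ we consider positive classical, hence smooth, solutions of

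$$
-\Delta_gu+(c_nR_g+a)u=0\ \text{ in }M,\qquad
\partial_\nu u+\Big(\frac{n-2}{2}h_g+b\Big)u=f(u)\ \text{ on }\partial M. \tag{1}
$$

The manifold has *positive type* if, for some $c>0$ and all $u\in H^1(M)$,

$$
E(u):=\int_M\big(|\nabla u|^2+c_nR_gu^2\big)+\frac{n-2}{2}\int_{\partial M}h_gu^2\ \ge\ c\,\|u\|^2_{L^{2(n-1)/(n-2)}(\partial M)}.
$$

Our purpose is to reprove the main theorem of [GM].

**Theorem A** ([GM, Theorem 1]). *Let $n\ge7$, let $(M,g)$ have positive type, and suppose that $\pi$ vanishes nowhere. Let $\alpha,\beta\in C^\infty(M)$ satisfy*

$$
\beta<0\quad\text{and}\quad \alpha<\frac{n-6}{4(n-1)(n-2)^2}|\pi|^2\qquad\text{on }\partial M .
$$

*Then there are $C>0$ and $\bar\varepsilon,\eta\in(0,1)$ such that every positive solution of (1) with $a=\varepsilon_1\alpha$, $b=\varepsilon_2\beta$ and $0\le\varepsilon_1,\varepsilon_2\le\bar\varepsilon$ satisfies*

$$
C^{-1}\le u\le C,\qquad \|u\|_{C^{2,\eta}(M)}\le C .
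$$

The difficulty lies in the upper bound, which we prove in a stronger form.

**Theorem B.** *For each $n\ge5$ there is a constant $\Lambda_n>\frac{n-6}{4(n-1)}$, defined in (7), with the following property. Let $\mathcal K\subset C^\infty(M)\times C^\infty(\partial M)$ be compact. Suppose that every $(a,b)\in\mathcal K$ satisfies*

$$
b\le0\ \text{ on }\partial M,\qquad a<\Lambda_n|\pi|^2\ \text{ at every zero of } b .
$$

*Then the positive solutions of (1) with $(a,b)\in\mathcal K$ are uniformly bounded on $M$.*

Section 6 shows that $\Lambda_n\ge\frac{n^2-5n+8}{4(n^2-1)}>0$. The paper [GM] also contains a separate construction of blowing-up solutions, its Theorem 2. We do not reprove that construction, and we use it only to remark that $\Lambda_n$ is optimal.

### Previous work

The problem with $a=b=0$ was posed by Escobar [Es]. Almaraz [Al] proved compactness for $n\ge7$ when $\pi$ vanishes nowhere, and Kim, Musso and Wei [KMW] treated $n=4,5,6$. Gong, Kim, Musso and Wei [GKMW] recently showed that, with no hypothesis on $\pi$ and with the ball excluded, compactness holds up to dimension 14 and can fail above it. Ghimenti and Micheletti treated boundary perturbations in [GM0] and both perturbations in [GM].

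These compactness proofs follow Schoen's scheme, as developed in [KMS]. For Theorem A its stages are:

1. selection of all the bubbles;
2. sharp upper bounds at isolated simple blow-up points;
3. refined two-sided weighted estimates of the error and its derivatives;
4. a sign condition from a Pohozaev identity;
5. a proof that isolated blow-up points are simple;
6. a proof that blow-up points do not accumulate.

Closer to our method are the works of Han, Jiang, Wang, Xiong and Zhang [HJWXZ] and of Liao [Li] on isolated singularities. They work at one bubble and use the sign that convexity gives to the nonlinear remainder, as we do. Their theorems concern a single fixed solution. Their proofs use a positive lower bound for that solution on an outer sphere, an exterior adjoint solution, and Green function and $L^1$ estimates.

### What is new

We replace stages 1–6 by one application of the maximum principle and one passage to the limit. Convexity makes the difference between the solution and a corrected bubble a supersolution of a linear problem, up to a small source. A barrier therefore bounds this difference from below, whatever other bubbles are present. After normalization, the rest of the manifold enters the limit only through a constant $\ell\ge0$ at infinity, and this sign is all we need.

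Theorem B also improves the statement. It allows $n\ge5$ and $b\le0$, and for $n\ge7$ its threshold is more than $(n-2)^2$ times that of Theorem A.

Some ingredients are borrowed. The conformal normalization comes from Escobar [Es] and Marques [Ma]. The corrector and the sign of its contribution come from Almaraz [Al]. We prove what we need about both. Normalizing an error and identifying its limit by nondegeneracy is a familiar device from Chen and Lin [CL].

## 2. Notation and standard facts

Write $y=(z,t)\in\mathbb R^n_+=\mathbb R^{n-1}\times[0,\infty)$, $\Gamma=\{t=0\}$ and $D_R=\{y\in\mathbb R^n_+:|y|\le R\}$. Let $e$ be the unit vector in the $t$-direction. Repeated indices $i,j$ are summed from $1$ to $n-1$, and unmarked integrals are over $\mathbb R^n_+$. Throughout, $n\ge5$. Set

$$
r=|y+e|\ge1,\qquad U=r^{2-n},\qquad U_\lambda(y)=\lambda^{1-n/2}U(y/\lambda),\qquad Z=\partial_\lambda U_\lambda\big|_{\lambda=1}.
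$$

Then $\Delta U_\lambda=0$, and $-\partial_tU_\lambda=f(U_\lambda)$ on $\Gamma$. The linearized boundary operator is

$$
B=-\partial_t-f'(U)=-\partial_t-nr^{-2}.
$$

Thus $\Delta Z=0$, $BZ=0$ and $|\nabla^mZ|\le C_mr^{2-n-m}$. Equations involving $B$ always hold on $\Gamma$.

We use four standard facts.

**(F1) Harnack inequality.** Suppose that $W>0$ and $|\Delta_gW|\le AW$ in a connected, relatively open subset $\Omega$ of a manifold with boundary. Suppose also that $|\partial_\nu W|\le AW$ on the part of that boundary lying in $\Omega$. Then $\max W\le C\min W$ on each compact subset of $\Omega$. The constant is independent of $W$ and is uniform along smoothly convergent sequences of metrics. See [HL, Appendix], or apply [GT, Theorem 8.20] after even reflection. By "elliptic estimates" we mean the accompanying Hölder estimate and Schauder theory.

**(F2) Classification** ([LZ]). Every positive harmonic function on $\mathbb R^n_+$ with $-\partial_tv=f(v)$ on $\Gamma$ has the form $U_\lambda(z-z_0,t)$.

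**(F3) Nondegeneracy** ([Al, Lemma 2.1]). If $\Delta w=0$, $Bw=0$ and $w=O(r^{-1})$, then $w$ is a linear combination of $Z,\partial_1U,\dots,\partial_{n-1}U$. After an inversion, this says that the first nonconstant Steklov eigenfunctions of a ball are linear.

**(F4) Neumann potentials.** On $\mathbb R^N_+$, let $G[F,H]$ be the solution of $-\Delta w=F$, $-\partial_tw|_{t=0}=H$ given by the reflected Newtonian kernel. This kernel is positive. If $F=O(r^{-m-2})$ and $H=O(r^{-m-1})$ with $0<m<N-2$, then $G[F,H]=O(r^{-m})$. Every bounded solution differs from $G[F,H]$ by a constant, by reflection and Liouville's theorem.

## 3. A one-sided Liouville lemma

For $F$ on $\mathbb R^n_+$ and $H$ on $\Gamma$, put

$$
I(F,H)=\int FZ+\int_\Gamma HZ .
$$

**Lemma 1.** *Let $w\in C^\infty(\mathbb R^n_+)$ satisfy*

$$
-\Delta w=F,\qquad Bw=H,\qquad w\ge-C_0r^{-1/2},
$$

*where $F,H=O(r^{-3})$. Then $I(F,H)\le0$. If moreover $F=H=0$, $w(0)=0$ and $\nabla_zw(0)=0$, then $w=0$.*

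*Proof.* We first show that $w$ is bounded. We have $-\Delta r^{-1/2}=\frac{2n-5}{4}r^{-5/2}$. On $\Gamma$,

$$
-\partial_tr^{-1/2}=\tfrac12r^{-5/2},\qquad -\partial_tw=nr^{-2}w+H\ge-Cr^{-5/2}.
$$

So for large $K$, the function $w+Kr^{-1/2}$ is strictly superharmonic and has negative $t$-derivative on $\Gamma$. Its minimum over $D_R$ is therefore attained where $|y|=R$, and

$$
\min_{|y|=R}w\le w(0)+K .
$$

The function $W=w+C_0+1\ge1$ satisfies $|\Delta W|\le Cr^{-2}W$, and $|\partial_tW|\le Cr^{-2}W$ on $\Gamma$. Apply (F1) to $W(R\,\cdot)$ on $\{\frac12<|y|<2\}$. This bounds $\max_{|y|=R}W$ independently of $R\ge1$, so $w$ is bounded.

It follows that $\partial_tw=O(r^{-2})$ on $\Gamma$. By (F4),

$$
w=\ell+O(r^{-1})
$$

for a constant $\ell$, and the lower bound on $w$ forces $\ell\ge0$.

Let $\chi_R(y)=\chi(|y|/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $B(\chi_RZ)=0$, and $\Delta(\chi_RZ)$ is $O(R^{-n})$ and supported in $\{R\le|y|\le2R\}$. Green's formula for $w-\ell$ and $\chi_RZ$ gives

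$$
\int F\chi_RZ+\int_\Gamma\big(H+\ell f'(U)\big)\chi_RZ=-\int(w-\ell)\,\Delta(\chi_RZ)=O(R^{-1}).
$$

Let $R\to\infty$. Since $\int_\Gamma f(U_\lambda)=\lambda^{(n-2)/2}\int_\Gamma f(U)$, we obtain

$$
I(F,H)=-\ell\int_\Gamma f'(U)Z=-\frac{n-2}{2}\,\ell\int_\Gamma f(U)\le0 .
$$

If $F=H=0$, this identity gives $\ell=0$. By (F3), $w=d_0Z+d_i\partial_iU$. Then $w(0)=-\frac{n-2}{2}d_0$ and $\partial_iw(0)=-(n-2)d_i$, which proves the last assertion. ∎

## 4. The metric and the corrector

### Coordinates

Fix $q\in\partial M$. There is a metric $\tilde g=e^{2\phi}g$, with $\phi(q)=0$ and $d(\phi|_{\partial M})(q)=0$, such that

$$
h_{\tilde g}\equiv0,\qquad \operatorname{Ric}_{\tilde g|_{\partial M}}(q)=0,\qquad \operatorname{Ric}_{\tilde g}(\nu,\nu)(q)=-|\pi(q)|^2. \tag{2}
$$

To construct it, take $\phi=\phi_0+h_g\,d+\kappa d^2$ in a collar, where $d$ is the distance to $\partial M$, and cut off away from the boundary. The middle term gives $h_{\tilde g}=0$. Let $\phi_0$ be a cut-off quadratic form in normal coordinates of $\partial M$ at $q$. It changes the boundary Ricci tensor at $q$ by $-(n-3)\nabla^2\phi_0-(\Delta\phi_0)g|_{\partial M}$, which can be any symmetric tensor. Finally, the constant $\kappa$ changes $\operatorname{Ric}(\nu,\nu)(q)$ by $-2(n-1)\kappa$ and does not affect the other two conditions. All derivatives of $\phi$ are bounded uniformly in $q$.

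If $u$ solves (1), then $\tilde u=e^{-(n-2)\phi/2}u$ solves (1) for $\tilde g$, with $\tilde a=e^{-2\phi}a$ and $\tilde b=e^{-\phi}b$. The values of $a$, $b$ and $|\pi|$ at $q$ are unchanged, and so is the sign of $b$.

Use Fermi coordinates $x=(z,t)$ for $\tilde g$ at $q$, so that $\tilde g=dt^2+\tilde g_{ij}dz_idz_j$, and write $\pi=\pi(q)$. Then

$$
\tilde g^{ij}=\delta_{ij}+2t\pi_{ij}+Q_{ij}(x)+O(|x|^3),\qquad \det\tilde g=1+O(|x|^3),\qquad R_{\tilde g}(q)=-|\pi|^2, \tag{3}
$$

where $Q$ is homogeneous quadratic.

The first formula is Taylor's. For the second, put $J=\log\sqrt{\det\tilde g}$. By (2), $J(z,0)=O(|z|^3)$ and $\partial_tJ(z,0)=0$. The Riccati equation gives $\partial_t^2J(0)=-|\pi|^2-\operatorname{Ric}(\nu,\nu)=0$. The third formula is the Gauss equation $R=R_{\partial M}+2\operatorname{Ric}(\nu,\nu)+|\pi|^2$ for a minimal boundary.

The Gauss lemma and the expansion of $\log\det(\tilde g^{ij})$ give, respectively,

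$$
Q_{ij}(z,0)z_j=0,\qquad \operatorname{tr}Q=2t^2|\pi|^2. \tag{4}
$$

The first two corrections to the Euclidean Laplacian in (1) are the formally symmetric operators

$$
T=2t\,\pi_{ij}\partial_i\partial_j,\qquad S=\partial_i(Q_{ij}\partial_j\,\cdot\,)+c_n|\pi|^2-a(q).
$$

In the next two lemmas all integrals converge absolutely, because $n\ge5$. The terms on $|y|=R$ produced by integration by parts are $O(R^{4-n})$ and vanish in the limit.

**Lemma 2.** $\displaystyle\int Z\,SU=\Big(\frac{n-6}{4(n-1)}|\pi|^2-a(q)\Big)\int U^2 .$

*Proof.* Differentiating $\int U_\lambda SU_\lambda=\lambda^2\int U\,SU$ at $\lambda=1$ gives

$$
\int Z\,SU=\int U\,SU=-\int Q_{ij}\partial_iU\partial_jU+\big(c_n|\pi|^2-a(q)\big)\int U^2 .
$$

Split $Q$ according to powers of $t$, and recall that $U$ is radial in $z$. The $t^0$ part contributes nothing by (4), and the $t^1$ part is odd in $z$. By (4), the $t^2$ part gives

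$$
\int Q_{ij}\partial_iU\partial_jU=\frac{2|\pi|^2}{n-1}\int t^2|\nabla_zU|^2 .
$$

Since $U$ is harmonic, its unitary Fourier transform in $z$ has the form $e^{-t|\xi|}\hat U_0(\xi)$. Hence

$$
\int U^2=\int_{\mathbb R^{n-1}}\frac{|\hat U_0|^2}{2|\xi|}\,d\xi=2\int t^2|\nabla_zU|^2 . \tag{5}
$$

The lemma follows because $c_n-\frac1{n-1}=\frac{n-6}{4(n-1)}$. ∎

### The corrector

Put $P(z)=\pi_{ij}z_iz_j$. This polynomial is harmonic, and

$$
TU=P\sigma,\qquad\text{where }\ \sigma=2n(n-2)\,t\,r^{-n-2}\ge0 .
$$

**Lemma 3.** *There are a smooth function $\psi>0$ and a constant $\theta_n>0$, both depending only on $n$, such that $\gamma=P\psi$ satisfies*

$$
-\Delta\gamma=TU,\qquad B\gamma=0,\qquad |\nabla^m\gamma|\le C_m|\pi|\,r^{3-n-m}\quad(m\ge0),
$$

*and*

$$
I\big(T\gamma,\tfrac12f''(U)\gamma^2\big)=\int\gamma\,TU=\theta_n|\pi|^2\int U^2 . \tag{6}
$$

*Proof.* For $\psi=\psi(|z|,t)$ we have $\Delta(P\psi)=P\,\Delta_{n+4}\psi$, where on the right $z$ is regarded as a point of $\mathbb R^{n+3}$. So we must solve $-\Delta\psi=\sigma$, $B\psi=0$ on $\mathbb R^{n+4}_+$.

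On that space, let

$$
\Psi=|y+2e|^{1-n}+Kr^{-n-1}.
$$

Both terms are superharmonic, and $-\Delta\Psi\ge3(n-1)|y+2e|^{-n-1}$. On the boundary,

$$
B\Psi=\Big(\frac{2(n-1)}{|z|^2+4}-\frac{n}{|z|^2+1}\Big)|y+2e|^{1-n}+Kr^{-n-3}.
$$

The bracket is positive for large $|z|$, so $B\Psi\ge0$ if $K$ is large. After multiplying $\Psi$ by a constant, we also have $-\Delta\Psi\ge\sigma$. By (F4), $\Psi\ge G[\sigma,nr^{-2}\Psi]$.

Consequently the iterates $\psi_0=0$, $\psi_{l+1}=G[\sigma,nr^{-2}\psi_l]$ increase to a solution $\psi$ with $0<\psi\le\Psi\le Cr^{1-n}$. It is radial in $z$. Elliptic estimates on rescaled half-annuli give $|\nabla^m\psi|\le C_mr^{1-n-m}$, and hence the bounds on $\gamma$.

The mean of $P^2$ over $\{|z|=1\}\subset\mathbb R^{n-1}$ is $2|\pi|^2/(n^2-1)$. Therefore $\int\gamma\,TU=\int P^2\psi\sigma$ equals $\theta_n|\pi|^2\int U^2$ for some $\theta_n>0$.

It remains to prove the first equality in (6). The functions $\gamma_\lambda=\lambda^{2-n/2}\gamma(\cdot/\lambda)$ satisfy

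$$
-\Delta\gamma_\lambda=TU_\lambda,\qquad -\partial_t\gamma_\lambda=f'(U_\lambda)\gamma_\lambda\ \text{ on }\Gamma,\qquad \int\gamma_\lambda TU_\lambda=\lambda^2\int\gamma\,TU .
$$

Differentiate at $\lambda=1$, and write $\dot\gamma$ for the derivative:

$$
-\Delta\dot\gamma=TZ,\qquad B\dot\gamma=f''(U)Z\gamma,\qquad \int\dot\gamma\,TU+\int\gamma\,TZ=2\int\gamma\,TU .
$$

Green's formula for $\gamma$ and $\dot\gamma$ gives

$$
\int\dot\gamma\,TU=\int\gamma\,TZ+\int_\Gamma f''(U)\gamma^2Z .
$$

Substitute this into the preceding identity and use $\int\gamma\,TZ=\int Z\,T\gamma$. This proves (6). ∎

We define

$$
\Lambda_n=\frac{n-6}{4(n-1)}+\theta_n . \tag{7}
$$

## 5. Proofs of the theorems

### Proof of Theorem B

By (F1) on $M$, it suffices to bound the solutions on $\partial M$. Suppose instead that $u_k$ solves (1) with $(a_k,b_k)\in\mathcal K$, and that

$$
u_k(q_k)=\max_{\partial M}u_k\to\infty,\qquad q_k\in\partial M .
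$$

Apply Section 4 at $q_k$, obtaining $\tilde g_k$, $T_k$, $S_k$ and $\gamma_k$. We pass to subsequences without further comment. Thus $q_k\to q$ and $(a_k,b_k)\to(a,b)\in\mathcal K$, and the coefficients of $T_k$ and $S_k$ converge. Lemmas 2 and 3 hold for the limits $T$, $S$ and $\gamma$. All constants below are independent of $k$.

**Step 1: rescaling.** Put

$$
\delta=\delta_k=u_k(q_k)^{-2/(n-2)},\qquad \rho=\delta^{-4/5},\qquad v_k(y)=\delta^{(n-2)/2}\,\tilde u_k(\delta y)\quad(y\in D_\rho).
$$

Note that $\rho\to\infty$ and $\delta\rho\to0$. Let

$$
L_k=\Delta_{\tilde g_k(\delta\,\cdot)}-\delta^2(c_nR_{\tilde g_k}+\tilde a_k)(\delta\,\cdot).
$$

Then

$$
L_kv_k=0,\qquad -\partial_tv_k=f(v_k)-\delta\,\tilde b_k(\delta z)\,v_k\ \text{ on }\Gamma\cap D_\rho .
$$

Moreover $v_k(0)=1$, $\nabla_zv_k(0)=0$, and $v_k\le C$ on $\Gamma\cap D_\rho$. By (F1), $v_k$ is locally bounded above and away from zero. Elliptic estimates and (F2) now give $v_k\to U$ in $C^\infty_{\rm loc}(\mathbb R^n_+)$.

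By (3), for any smooth $\varphi$ on $D_\rho$,

$$
L_k\varphi=(\Delta+\delta T_k+\delta^2S_k)\varphi+\delta^3\,O\big(r^3|\nabla^2\varphi|+r^2|\nabla\varphi|+r|\varphi|\big). \tag{8}
$$

Since $\Delta\gamma_k+T_kU=0$, it follows that

$$
L_k(U+\delta\gamma_k)=\delta^2F_k,\qquad F_k=S_kU+T_k\gamma_k+O(\delta r^{3-n}).
$$

In particular $|F_k|\le Cr^{2-n}\le Cr^{-3}$ on $D_\rho$, and $F_k\to SU+T\gamma$ in $C^\infty_{\rm loc}$.

We normalize the error on a fixed half-ball:

$$
\mu=\mu_k=\max_{D_{4n}}|v_k-U-\delta\gamma_k|+\delta^2+\delta|b_k(q_k)|,\qquad w_k=\frac{v_k-U-\delta\gamma_k}{\mu}.
$$

Put $s_k=\delta^2/\mu$ and $\tau_k(z)=-\delta\,\tilde b_k(\delta z)/\mu\ge0$. Since $\gamma_k=O(|z|^2)$ near $0$,

$$
w_k(0)=0,\qquad \nabla_zw_k(0)=0,\qquad \max_{D_{4n}}|w_k|+s_k+\tau_k(0)=1. \tag{9}
$$

The equations for $w_k$ are

$$
-L_kw_k=s_kF_k,\qquad Bw_k=\frac{f(v_k)-f(U)-f'(U)(v_k-U)}{\mu}+\tau_kv_k\ \ge\ 0 . \tag{10}
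$$

The inequality holds on all of $\Gamma\cap D_\rho$, because $f$ is convex and $b_k\le0$. It does not require $v_k$ to be close to $U$.

**Step 2: the barrier.** We claim that

$$
w_k\ge-Cr^{-1/2}\quad\text{on }D_\rho . \tag{11}
$$

Let $\Phi=|y+4ne|^{-1/2}$, which is comparable to $r^{-1/2}$. By (8) and $\delta\rho\to0$, there is $c>0$ such that $-L_k\Phi\ge c\,r^{-5/2}$ on $D_\rho$ for large $k$. Also

$$
B\Phi=\Big(\frac{2n}{|z|^2+16n^2}-\frac{n}{|z|^2+1}\Big)\Phi>0\qquad\text{for }|z|\ge4n .
$$

Let $m=\max_{D_\rho}(-w_k/\Phi)$, attained at $y_*$. We must bound $m$ from above, so assume $m>0$. The function $X=w_k+m\Phi$ is nonnegative and vanishes at $y_*$. There are four cases.

* If $|y_*|\le4n$, then $m\le C$ by (9).
* If $|y_*|=\rho$, then $v_k>0$ gives $\mu\,w_k(y_*)\ge-C\rho^{2-n}\ge-C\rho^{-3}=-C\delta^2\rho^{-1/2}$. Since $\mu\ge\delta^2$, we get $m\le C$.
* If $4n<|y_*|<\rho$ and $y_*\in\Gamma$, then $BX=-\partial_tX\le0$ at $y_*$. This is impossible, since $Bw_k\ge0$ and $B\Phi>0$ there.
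* Otherwise $y_*$ is an interior minimum of $X$. There $0\le L_kX\le Cr^{-3}-mc\,r^{-5/2}$, so $m\le C$.

This proves (11).

**Step 3: the limit.** We may assume $s_k\to s\ge0$. Since $\mu\ge\delta^2$, we have $|\nabla^l\tau_k|\le C_l\delta^{l-1}$ for $l\ge1$. Also $0\le\tau_k(0)\le1$. So $\tau_k$ converges in $C^\infty_{\rm loc}$ to an affine function on $\mathbb R^{n-1}$. This function is nonnegative, so it is a constant $\tau\ge0$.

By Taylor's formula, the numerator in (10) equals $A_k(v_k-U)^2$, where $A_k\to\frac12f''(U)$ in $C^\infty_{\rm loc}$. Since $v_k-U=\delta\gamma_k+\mu w_k$, the boundary equation becomes

$$
Bw_k=A_k(v_k-U+\delta\gamma_k)\,w_k+s_kA_k\gamma_k^2+\tau_kv_k .
$$

The coefficient of $w_k$ on the right tends to zero in $C^\infty_{\rm loc}$. Thus $w_k$ solves a linear problem whose coefficients and data converge in $C^\infty_{\rm loc}$.

By (11), $W_k=w_k+C_1\ge1$ for a fixed constant $C_1$. Hence $1+|w_k|\le CW_k$, and $W_k$ satisfies the hypotheses of (F1) on each fixed half-ball, uniformly in $k$. Since $W_k(0)=C_1$, the functions $w_k$ are locally uniformly bounded. By elliptic estimates, $w_k\to w$ in $C^\infty_{\rm loc}(\mathbb R^n_+)$, where

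$$
-\Delta w=s\,(SU+T\gamma),\qquad Bw=\frac s2f''(U)\gamma^2+\tau U,\qquad w\ge-Cr^{-1/2}.
$$

**Step 4: the contradiction.** Both sources are $O(r^{2-n})$, hence $O(r^{-3})$, so Lemma 1 applies. Differentiating $\int_\Gamma U_\lambda^2=\lambda\int_\Gamma U^2$ gives $\int_\Gamma UZ=\frac12\int_\Gamma U^2$. Lemmas 1, 2 and 3 therefore yield

$$
s\,\big(\Lambda_n|\pi(q)|^2-a(q)\big)\int U^2+\frac\tau2\int_\Gamma U^2\ \le\ 0 . \tag{12}
$$

Suppose that $s>0$. Then $|b_k(q_k)|\le\mu/\delta=\delta/s_k\to0$, so $b(q)=0$. By hypothesis the first term of (12) is then positive, which is impossible.

Hence $s=0$, and (12) gives $\tau=0$. By (9) and the last assertion of Lemma 1, $w=0$. But (9) also gives $\max_{D_{4n}}|w|+s+\tau=1$. This contradiction proves Theorem B. ∎

### Proof of Theorem A

Take $\mathcal K=\{(\varepsilon_1\alpha,\varepsilon_2\beta|_{\partial M}):0\le\varepsilon_1,\varepsilon_2\le1\}$. Since $n\ge7$ and $\pi$ vanishes nowhere, on $\partial M$ we have

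$$
\varepsilon_2\beta\le0,\qquad \varepsilon_1\alpha\le\max(\alpha,0)<\Lambda_n|\pi|^2 .
$$

Theorem B gives $u\le C$, and then (F1) gives $\max_Mu\le C\min_Mu$.

Next, $E$ is coercive on $H^1(M)$. Indeed, a first eigenfunction of $E$ relative to $L^2(M)$ is positive up to the boundary, by the maximum principle and Hopf's lemma. Positive type therefore makes the first eigenvalue positive, and Gårding's inequality gives coercivity.

Coercivity persists, uniformly, for $0\le\varepsilon_1,\varepsilon_2\le\bar\varepsilon$ if $\bar\varepsilon\in(0,1)$ is small. Testing (1) with $u$ and using the trace inequality, we get

$$
c\int_{\partial M}u^2\le E(u)+\varepsilon_1\int_M\alpha u^2+\varepsilon_2\int_{\partial M}\beta u^2=\int_{\partial M}uf(u)\le(n-2)\big(\max_Mu\big)^{\frac2{n-2}}\int_{\partial M}u^2 .
$$

So $\max_Mu$, and with it $\min_Mu$, is bounded away from zero. Thus $C^{-1}\le u\le C$, and elliptic estimates give $\|u\|_{C^{2,\eta}(M)}\le C$. ∎

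## 6. The constant $\Lambda_n$

This section is not needed for Theorem A.

**An explicit lower bound.** In Lemma 3 we have $\psi\ge\psi_1$. By (F4), $P\psi_1=G[TU,0]$ on $\mathbb R^n_+$. After Fourier transform in $z$, the function $TU$ becomes $-2tP(\xi)e^{-t|\xi|}\hat U_0$, and $G[\,\cdot\,,0]$ has kernel

$$
\frac{e^{-|\xi||t-t'|}+e^{-|\xi|(t+t')}}{2|\xi|}.
$$

Moreover

$$
\int_0^\infty\!\!\int_0^\infty tt'e^{-t-t'}\big(e^{-|t-t'|}+e^{-t-t'}\big)\,dt\,dt'=\frac38+\frac1{16}=\frac7{16}.
$$

Using (5) and the spherical mean of $P^2$, we obtain

$$
\int\gamma\,TU\ \ge\ \int G[TU,0]\,TU=\frac78\int_{\mathbb R^{n-1}}\frac{P(\xi)^2|\hat U_0|^2}{|\xi|^5}\,d\xi=\frac{7|\pi|^2}{2(n^2-1)}\int U^2 .
$$

Therefore

$$
\Lambda_n\ge\frac{n-6}{4(n-1)}+\frac{7}{2(n^2-1)}=\frac{n^2-5n+8}{4(n^2-1)}>0 .
$$

The proof of Theorem A thus applies unchanged when $n\ge5$, $\beta\le0$ and $\alpha<\Lambda_n|\pi|^2$ on $\partial M$.

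**Optimality.** Let $(M,g)$ be as in Theorem A. The second part of [GM, Theorem 2] gives solutions that blow up as $\varepsilon_2\to0$, with $a=\alpha>0$ and $b=\varepsilon_2\beta<0$, provided $\alpha>-\varphi/B$ on $\partial M$. Here $B$ and $\varphi$ denote the coefficients in their energy expansion. Reading $\omega_{n-2}$ for the misprinted $\omega_{n-1}$ in their formula for $\varphi$, these are

$$
B=\frac12\int U^2,\qquad \varphi=-\frac12\int\gamma\,TU-\frac{n-6}{4(n-1)}B|\pi|^2 .
$$

Hence $-\varphi/B=\Lambda_n|\pi|^2$. Their construction therefore shows that, for $n\ge7$, the constant in Theorem B cannot be increased.
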